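\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Examples}[Lemma]{Examples}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\gr}{\triangleright}
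\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\textbf{Support characterization for singular path-dependent stochastic Volterra integral equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the support, in H\"older norms, of a multidimensional stochastic Volterra equation with finitely many kernels $t^{H-1/2}$, $H\in(0,1)$, and path-dependent coefficients that may be degenerate and unbounded. It is the closure of the solutions to controlled Volterra equations with one correction term per kernel. The coefficient of this term is $0$ for $H>1/2$, equals $1/2$ for $H=1/2$ and is a free constant for $H<1/2$. No further terms appear, however small $H$ is. The result contains Kalinin's theorem for regular equations. The required order of differentiability grows as $H\downarrow0$. For state-dependent coefficients, one kernel and the supremum norm, we show that a locally Lipschitz first derivative is enough for every $H$.
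\end{abstract}

{\bf Keywords:} support of a measure, Volterra process, singular kernel, renormalization, pre-Lie algebra, H\"older space.

\section{Support representations via renormalized flows}

A support theorem identifies the paths that the solution to a stochastic equation can follow with positive probability, up to an arbitrarily small error. For diffusions, Stroock and Varadhan~\cite{SV} showed that these are the limits of solutions to ordinary differential equations, in which a control replaces the noise and the Stratonovich correction is subtracted from the drift.

Their theorem was extended to unbounded coefficients in~\cite{GP}, to H\"older norms in~\cite{BGL,MS} and to path-dependent coefficients in~\cite{CK}. Kalinin~\cite{K} proved it for path-dependent Volterra equations whose coefficients are Lipschitz in the first time variable. The solution is then a semimartingale, and every kernel $t^{H-1/2}$ with $H\in(0,1)\setminus\{1/2\}$ is excluded.

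For $H<1/2$ the Stratonovich correction is infinite. Smooth approximations have to be renormalized~\cite{BFGMS,BFG}, and the number of possible counterterms tends to infinity as $H\downarrow0$. The closest results concern singular stochastic PDEs. Chouk and Friz~\cite{CF} found that the single counterterm of the generalized parabolic Anderson model survives in its support as a free constant. Hairer and Sch\"onbauer~\cite{HS} treat a large class of equations with smooth local nonlinearities. There the constants range over a coset in the renormalization group, which has to be identified for the equation at hand. In this article we give an explicit description for path-dependent Volterra equations and the whole range of $H$. It involves one constant for each singular kernel and only the first derivative of the diffusion coefficient.

Let $T>0$, $d,m\in\mathbb N$ and $x_0\in\R^m$. For $\alpha\in(0,1]$ let $\|\cdot\|_\alpha$ be the sum of the supremum norm and the $\alpha$-H\"older seminorm on $[0,T]$, and let $\|\cdot\|_{\alpha,s}$ be the same norm on $[s,T]$. We put $\|\cdot\|_0:=\|\cdot\|_\infty$ and write $C^\alpha$ for the corresponding space of continuous $\R^m$-valued paths. We fix a non-empty finite set $\cH\subset(0,1)$ and set
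\[
H_0:=\min\cH,\quad \cH_-:=\cH\cap(0,1/2),\quad n:=\lfloor 1/(2H_0)\rfloor,\quad K_H(t):=t^{H-1/2}\one_{\{t>0\}}.
\]
Given a $d$-dimensional Brownian motion $W$ on a space $(\Omega,\F,(\F_t),P)$ satisfying the usual conditions, we consider
\begin{equation}\label{SVE}
X_t=x_0+\int_0^tb(t,s,X)\,ds+\int_0^t\sigma(t,s,X)\,dW_s,\qquad t\in[0,T],
\end{equation}
with coefficients
\[
b(t,s,x)=\sum_{H\in\cH}K_H(t-s)b^H(t,s,x),\qquad \sigma(t,s,x)=\sum_{H\in\cH}K_H(t-s)\sigma^H(t,s,x).
\]
The maps $b^H$ and $\sigma^H$ are defined for $0\le s\le t\le T$ and $x\in C^0$, with values in $\R^m$ and $\R^{m\times d}$. They are measurable and \emph{non-anticipative}, that is, they depend on $x$ only through the stopped path $x^s$.

For $1\le k\le n$ we suppose that there are measurable non-anticipative maps $\partial_x^k\sigma^H$ whose values are symmetric $k$-linear maps from $\R^m$ to $\R^{m\times d}$. They play the role of vertical derivatives. We set $\partial_x^0\sigma^H:=\sigma^H$ and $\partial_x^k\sigma^H:=0$ for $k>n$. The following conditions are to hold for some $\beta\in(1/2,1]$ with $\beta\ge H_0$, some $\eta\in(0,H_0)$ and some $\delta>0$, and for all $H\in\cH$ and $0\le k\le n$.

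\begin{enumerate}[label=(C.\arabic*),ref=C.\arabic*]
\item\label{C1} There is $C$ such that $\|b^H(\cdot,s,x)\|_{\beta,s}+\|\sigma^H(\cdot,s,x)\|_{\beta,s}\le C(1+\|x\|_\infty)$.
\item\label{C2} For each $R>0$ there is $C$ such that $\|x\|_\infty,\|y\|_\infty\le R$ implies $\|\partial_x^k\sigma^H(\cdot,s,x)\|_{\beta,s}\le C$ and
\begin{align*}
|b^H(t,s,x)-b^H(t,s,y)|&+\|\sigma^H(\cdot,s,x)-\sigma^H(\cdot,s,y)\|_{\beta,s}\\
&+|\partial_x^k\sigma^H(t,s,x)-\partial_x^k\sigma^H(t,s,y)|\le C\|x-y\|_\infty.
\end{align*}
\item\label{C3} For each $R>0$ there is $C$ such that for $s\le s'$ and $x\in C^\eta$ with $\|x\|_\infty\le R$,
\begin{multline*}
\Big\|\partial_x^k\sigma^H(\cdot,s',x)-\sum_{j=0}^{n-k}\frac1{j!}\partial_x^{k+j}\sigma^H(\cdot,s,x)(x(s')-x(s))^{\otimes j}\Big\|_{\beta,s'}\\
\le C(1+\|x\|_\eta)^C(s'-s)^{1/2+\delta-kH_0}.
\end{multline*}
\end{enumerate}

So no derivative is needed if $H_0>1/2$, and one suffices if $H_0>1/4$. Let $\partial_x\sigma:=\sum_HK_H(t-s)\partial_x\sigma^H$, let a subscript $l$ denote the $l$-th column, and put $\sigma^{1/2}:=0$ if $1/2\notin\cH$. The \emph{correction terms} are
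\[
\rho^H(t,s,x):=\sum_{l=1}^d\partial_x\sigma_l(t,s,x)\,\sigma^H_l(s,s,x).
\]
For $h\in W^{1,2}([0,T],\R^d)$ and $c\in\R^{\cH_-}$ we consider the controlled equation
\begin{equation}\label{skel}
x(t)=x_0+\int_0^t\Big(b-\frac12\rho^{1/2}-\sum_{H\in\cH_-}c_H\rho^H\Big)(t,s,x)\,ds+\int_0^t\sigma(t,s,x)\,dh(s).
\end{equation}

\begin{Lemma}\label{wp}
Let \eqref{C1} hold, and let \eqref{C2} hold for $k\le1$.
\begin{enumerate}[(i)]
\item Equation \eqref{SVE} has a pathwise unique strong solution $X$, and $E[\|X\|_\alpha^q]<\infty$ for all $\alpha<H_0$ and $q\ge1$.
\item Equation \eqref{skel} has at most one solution $x_{h,c}\in C^0$, and it lies in $C^\alpha$ for all $\alpha<H_0$. It exists if $\|\partial_x\sigma^H(\cdot,s,x)\|_{\beta,s}$ is bounded for each $H$.
\end{enumerate}
\end{Lemma}

Sets of solutions $x_{h,c}$ will always consist of those that exist on all of $[0,T]$. Our main result reads as follows.

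\begin{Theorem}\label{main}
Let \eqref{C1}--\eqref{C3} hold, $\alpha\in[0,H_0)$ and $p\ge2$. Then
\begin{equation}\label{support}
\supp(P\circ X^{-1})=\overline{\{x_{h,c}\,|\,h\in W^{1,p}([0,T],\R^d),\ c\in\R^{\cH_-}\}}\quad\text{in }C^\alpha.
\end{equation}
The closure does not change if $c$ is restricted to $[0,\infty)^{\cH_-}$.
\end{Theorem}

The higher derivatives in \eqref{C2} and \eqref{C3} do not appear in \eqref{support}, so one may ask whether they are needed. For the standard fractional equation and the supremum norm they are not.

\begin{Theorem}\label{low}
Let $H\in(0,1/2)$, $b(t,s,x)=K_H(t-s)\bar b(x(s))$ and $\sigma(t,s,x)=K_H(t-s)\bar\sigma(x(s))$. Suppose that $\bar b$ and $\bar\sigma$ are of affine growth and that $\bar b$ and $D\bar\sigma$ are locally Lipschitz. Then the conclusions of Theorem~\ref{main} hold for $\alpha=0$.
\end{Theorem}

For $H\le1/4$ we do not know whether the higher derivatives can also be dropped for $\alpha>0$, for several kernels or for path-dependent coefficients.

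\begin{Examples}
(i) The hypotheses of~\cite{K} imply \eqref{C1}--\eqref{C3} with $\cH=\{1/2\}$, as Section~\ref{S21} shows. Then $\cH_-$ is empty and \eqref{support} is the support theorem of~\cite{K}. The boundedness of $\sigma$, the sublinear growth of $b$ and the global Lipschitz conditions assumed there are not needed.

(ii) Let $\sigma^H(t,s,x)=g_H(t,s)f_H(x(s),\int_0^s\psi(r,x)\,dr)$. Here $g_H$ is a matrix-valued $C^2$ function, $f_H$ has affine growth and locally Lipschitz derivatives up to order $n$, and $\psi$ is non-anticipative, Lipschitz in $x$ and of affine growth, uniformly in $r$. The conditions on $\sigma^H$ then hold by Taylor's formula. This covers gamma kernels and systems whose coordinates have different indices $H$.

(iii) The free constant cannot be avoided. Let $H<1/2$, $X^1_t=\int_0^tK_H(t-s)\,dW_s$ and $X^2_t=\int_0^tX^1_s\,dW_s$. As $K_H$ is positive definite, $x^2_{h,c}(t)=\int_0^t(K_H*\dot h)\dot h\,ds-ct\ge-ct$. But the support contains $x_{0,c}(t)=(0,-ct)$ for every $c$. So no set of constants that is bounded above describes it.

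(iv) Theorem~\ref{main} fails if any $\delta<0$ is allowed in \eqref{C3}. Keep $X^1$ as in (iii), and let $F(s,x)$ be the multiple of $\int_0^s(s-r)^{-H-1/2}(x^1(r)-x^1(0))\,dr$ for which $F(s,X)=W_s$. Along $\eta$-H\"older paths $F$ is $(1/2+\eta-H)$-H\"older. So it satisfies \eqref{C3} with vanishing derivatives and $\delta=\eta-H$. For $X^2_t=\int_0^tF(s,X)\,dW_s=(W_t^2-t)/2$, equation \eqref{skel} gives $x^2_{h,c}\ge0$.
\end{Examples}

The article is organized as follows. Section~\ref{S2} introduces a larger control system, indexed by trees, and states a convergence result for it, which is proved in Section~\ref{S3}. Section~\ref{S4} applies this result three times: to approximate the noise by controls, to remove the noise by changes of measure, and to reduce the larger system to \eqref{skel}. Section~\ref{S5} replaces the trees by flows of vector fields, in preparation for Theorem~\ref{low}. Section~\ref{S6} completes the proofs.

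Several tools are adapted from earlier work. Tree expansions go back to Butcher~\cite{Bu}, and our use of them is modeled on branched rough paths~\cite{Gu} and regularity structures~\cite{Ha}; see also~\cite{BK}. No theorem from these theories is used. Adapted changes of measure are the method of~\cite{MS,CK,K}, and shifts correlated with the noise produce the constants in~\cite{HS}. Oscillating controls and the successive enlargement of a cone of directions come from control theory~\cite{JK,Liu}; see also~\cite{CF}.

\section{Preparations and a convergence result in law}\label{S2}

Constants $C$ may change from line to line. We write $\xi=\cO(\lambda)$ if $\|\xi\|_{L^q}\le C_q\lambda$ for every $q<\infty$, uniformly in all time parameters and in the mesh $\e$ introduced below. Increments of a process $N$ are denoted by $N_{s,t}:=N_t-N_s$.

\subsection{Regular coefficients, basic estimates and localization}\label{S21}

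In~\cite{K} the coefficients are Lipschitz in $t$, and $b(s,s,\cdot)$ and $\partial_tb$ are Lipschitz in $x$ and of at most affine growth. The map $\sigma(t,\cdot,\cdot)$ is of class $\mathbb C^{1,2}$ in the sense of~\cite{CFo}, and its horizontal derivative $\partial_s\sigma$ is bounded on bounded sets. The maps $\sigma$, $\partial_t\sigma$, $\partial_x\sigma$ and $\partial_t\partial_x\sigma$ are bounded, and the first three are Lipschitz for the distance $|s-s'|^{1/2}+\|x^s-y^{s'}\|_\infty$. This gives \eqref{C1} and \eqref{C2}.

For \eqref{C3} we argue as in~\cite{AC}. Let $\lambda=s'-s$. Let $y$ equal $x$ on $[0,s]$ and interpolate $x$ linearly on $j=\lceil\lambda^{-\eta}\rceil$ equal pieces of $[s,s']$. By the functional chain rule~\cite{CFo}, the remainder for $k=0$ is
\[
\sigma(t,s',x)-\sigma(t,s',y)+\int_s^{s'}\partial_s\sigma(t,r,y)+\big(\partial_x\sigma(t,r,y)-\partial_x\sigma(t,s,x)\big)\dot y(r)\,dr.
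\]
Up to a factor $C(1+\|x\|_\eta)^2$, it is bounded by $(\lambda/j)^\eta+\lambda+\lambda^\eta j(\lambda/j)^\eta\le C\lambda^{\eta+\eta^2}$, and its Lipschitz constant in $t$ is bounded by $\lambda^\eta$. For $k=1$ the two bounds are $\lambda^\eta$ and $1$. Interpolation gives the exponents $\eta+(1-\beta)\eta^2$ and $(1-\beta)\eta$ for the $\beta$-H\"older norms. Hence \eqref{C3} holds with $\eta=0.49$, $\beta=0.6$ and $\delta=0.05$. The deterministic initial segment allowed in~\cite{K} can be absorbed into the coefficients.

We return to the general case. For large $q$ and $q'=2q/(q-2)$, we have $\|K_H(t'-\cdot)-K_H(t-\cdot)\|_{L^{q'}(0,T)}\le C|t'-t|^{H-1/q}$. The Burkholder--Davis--Gundy (BDG), H\"older and Kolmogorov inequalities therefore give, for $\alpha<H_0$, large $q$ and progressive $\varphi(t,\cdot)$,
\begin{equation}\label{b1}
E\Big[\Big\|\Big(\int_0^\cdot K_H(\cdot-s)\varphi(\cdot,s)\,dW_s\Big)^t\Big\|_\alpha^q\Big]\le C\int_0^tE[\|\varphi(\cdot,s)\|_{\beta,s}^q]\,ds.
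\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{b2}
\Big\|\Big(\int_0^\cdot K_H(\cdot-s)\varphi(\cdot,s)\,ds\Big)^t\Big\|_\alpha^2\le C\int_0^t\|\varphi(\cdot,s)\|_{\beta,s}^2\,ds,
\end{equation}
and for $\alpha=0$ the supremum norm suffices on the right of \eqref{b2}.

Condition \eqref{C3} is preserved if $\eta$ increases or $\delta$ decreases. We may thus assume that $\bar\theta:=1/2+\delta$ satisfies $\bar\theta<\beta$ and $\bar\theta\le(n+1)\eta$, and that
\begin{equation}\label{gap}
\text{no finite sum of elements of $\cH\cup\{1/2\}$ lies in $(1/2,\bar\theta)$.}
\end{equation}

\begin{Lemma}\label{loc}
It suffices to prove Theorem~\ref{main} when the left-hand side in \eqref{C1} is bounded and the constants in \eqref{C2} and \eqref{C3} do not depend on $R$.
\end{Lemma}

\begin{proof}
Inside the open set $\{\|x\|_\infty<R\}$, both sides of \eqref{support} depend only on the coefficients on this set, by uniqueness up to the exit time. Let $\phi\in C_c^\infty(\R^m,\R^m)$ be the identity on the ball of radius $R$, and replace $x$ by $\phi\circ x$ in $b^H$ and $\sigma^H$. As new derivatives take $D^kG_s(0)$, where
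\[
G_s(v):=\sum_{j\le n}\frac1{j!}\partial_x^j\sigma^H(\cdot,s,\phi\circ x)\big(\phi(x(s)+v)-\phi(x(s))\big)^{\otimes j}.
\]
Only \eqref{C3} needs checking. Let $v=x(s')-x(s)$. By the chain rule, $D^kG_{s'}(0)-D^kG_s(v)$ is a bounded linear combination of the remainders in \eqref{C3} of orders $j\le k$ along $\phi\circ x$. Moreover, $D^kG_s(v)$ differs from its Taylor polynomial of degree $n-k$ by at most $C|v|^{n+1-k}$, and $(n+1-k)\eta\ge\bar\theta-kH_0$.
\end{proof}

We assume these global bounds until the end of Section~\ref{S4}, and fix $\alpha<H_0$.

\subsection{Trees and elementary differentials}

A \emph{tree} is a finite non-planar rooted tree with vertex labels in $\{1,\dots,d\}$ and edge labels in $\cH_-\cup\{1/2\}$. Its \emph{weight} $|\tau|$ is the sum of its edge labels, and $\#\tau$ is its number of vertices. A \emph{branch} is a pair $a=(H,\tau)$ of an edge label and a tree, with $|a|:=H+|\tau|$ and $\#a:=\#\tau$. We write $[a_1,\dots,a_k]_l$ for the tree whose root has label $l$ and carries the branches $a_1,\dots,a_k$, and $\bullet_l$ if $k=0$.

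Let $\cT$ and $\mathcal A$ be the finite sets of trees and branches of weight at most $1/2$. The only trees in $\cT$ with an edge labeled $1/2$ are the $[(1/2,\bullet_j)]_l$. The others form the set $\cT_-$. For $\tau=[a_1,\dots,a_k]_l\in\cT$ define recursively
\[
\sigma^H_\tau(t,s,x):=\partial_x^k\sigma^H_l(t,s,x)\big(V_{a_1}(s,x),\dots,V_{a_k}(s,x)\big),\qquad V_{(H,\tau)}(s,x):=\sigma^H_\tau(s,s,x).
\]
These maps are bounded in $\|\cdot\|_{\beta,s}$ and Lipschitz in $x$. We put $\sigma_\tau:=\sum_HK_H(t-s)\sigma_\tau^H$ and extend the subscript linearly to $\R^\cT$, whose basis is $\cT$. Then $\rho^H=\sigma_{\br_H}$ for $\br_H:=\sum_l[(H,\bullet_l)]_l$.

Let $(a_1,\dots,a_j)\gr\tau$ be the sum of the $(\#\tau)^j$ trees obtained by attaching each $a_i$ to some vertex of $\tau$. Trees of weight above $1/2$ are set to zero. For $z\in\R^{\mathcal A}$ we define a linear map on $\R^\cT$ by
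\[
\Gamma(z)\tau:=\sum_{j\ge0}\frac1{j!}\sum_{a_1,\dots,a_j\in\mathcal A}z^{a_1}\cdots z^{a_j}\,(a_1,\dots,a_j)\gr\tau.
\]
As $\Gamma(z)-\id$ is nilpotent, $\Gamma(z)$ is invertible. The $(\tau',\tau)$-entries of $\Gamma(z)$ and $\Gamma(z)^{-1}$ are linear combinations of monomials $z^{a_1}\cdots z^{a_j}$ with
\begin{equation}\label{hom}
\textstyle\sum_i|a_i|=|\tau'|-|\tau|\quad\text{and}\quad\sum_i\#a_i=\#\tau'-\#\tau.
\end{equation}

\begin{Lemma}\label{reexp}
Let $\theta\in[0,\bar\theta]$, $\Lambda\ge1$, $\lambda\in(0,2T]$ and $0\le s'-s\le\lambda$. Suppose that $\|x\|_\eta\le\Lambda$, that $|z^a|\le\Lambda\lambda^{|a|}$ for all $a$, and that $|x(s')-x(s)-\sum_az^aV_a(s,x)|\le\Lambda\lambda^\theta$. Then
\[
\|\sigma^H_\tau(\cdot,s',x)-\sigma^H_{\Gamma(z)\tau}(\cdot,s,x)\|_{\beta,s'}\le C\Lambda^C\lambda^{\theta-|\tau|}.
\]
\end{Lemma}

\begin{proof}
The map $\sigma_\tau^H(\cdot,s',x)$ is a contraction of bounded tensors, one for each vertex. A vertex with $k$ children carries a $k$-th derivative, and $kH_0\le|\tau|$ unless this derivative is zero. We make three replacements, and state the errors up to a factor $C\Lambda^C$. At each vertex other than the root and at the root itself, replace the tensor by its expansion in \eqref{C3}. The error is $\lambda^{\bar\theta-|\tau|}$. At the vertices other than the root, change the first time argument from $s'$ to $s$, with error $\lambda^\beta$. Then replace $x(s')-x(s)$ by $\sum_az^aV_a(s,x)$, with error $\lambda^\theta$. Multiplying out gives $\sigma^H_{\Gamma(z)\tau}(\cdot,s,x)$ and finitely many terms belonging to trees of weight above $1/2$. By \eqref{gap}, these have size at most $\lambda^{\bar\theta-|\tau|}$.
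\end{proof}

\subsection{A general setting for the approximations}

Let $\cU:=L^\infty([0,T],\R^\cT)$ and $\cU_-:=L^\infty([0,T],\R^{\cT_-})$. For $\kappa\ge0$ and $u\in\cU$, let $X^{\kappa,u}$ solve
\[
X_t=x_0+\int_0^t(b+\sigma_{u(s)})(t,s,X)\,ds+\kappa\int_0^t\sigma(t,s,X)\,dW_s,
\]
and put $y_u:=X^{0,u}$. By \eqref{b1} and \eqref{b2}, Picard iteration gives strong existence and pathwise uniqueness.

For $\e\in\{T/k\,|\,k\in\mathbb N\}$ let $t_j:=j\e$. The intervals $[t_j,t_{j+1}]$ are called \emph{cells}, and $\ul s$ is the last grid point not exceeding $s$. We put $\ell:=1/\log(1/\e)$ and take $\e$ so small that $\e\le\ell\le T\wedge1$. Functions of time are extended to negative times by their value at $0$.

Suppose that $k\in C^2((0,\infty))$ vanishes beyond $2T$ and satisfies
\begin{equation}\label{ker}
|k^{(j)}(v)|\le Cv^{H-1/2-j},\qquad j=0,1,2.
\end{equation}
We set $I[k]f(t):=\int_0^\infty k'(v)(f(t-v)-f(t))\,dv$. For the semimartingales below, whose increments are $\cO(|t-s|^{1/2})$, integration by parts gives $I[k]f(t)=\int_0^tk(t-s)\,df_s$. Fix a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and let
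\[
I_H:=I[K_H\chi(\cdot/T)],\qquad J_H:=I[K_H\chi(\cdot/\ell)]\ \text{ for }H<1/2,\qquad J_{1/2}:=I_{1/2}.
\]
These kernels satisfy \eqref{ker} uniformly in $\ell$, and $J_{1/2}f=f-f(0)$.

For each $\e$ let $N$ be a continuous $\R^\cT$-valued semimartingale with $N_0=0$, on a filtered probability space that may depend on $\e$. We impose two conditions.
\begin{enumerate}[label=(D.\arabic*),ref=D.\arabic*]
\item\label{D1} $N^\tau_{s,s'}=\cO(\e^{|\tau|}(s'-s)^{1/2})$ whenever $s\le s'$ lie in one cell.
\item\label{D2} The process $\mu_s:=\e^{-1}E[N_{\ul s,\ul s+\e}|\F_{\ul s}]$ is bounded, uniformly in $\e$.
\end{enumerate}
For grid points $s$ and $t\ge s$ we define
\begin{equation}\label{model}
\begin{gathered}
\bN_s(r):=\begin{cases}\int_s^r\Gamma(Z_{s,\ul v})\,dN_v,& r\ge s,\\[2pt] \Gamma(Z_{\ul r,s})^{-1}\big(\bN_{\ul r}(r)-\bN_{\ul r}(s)\big),&0\le r<s,\end{cases}\\
Z^{(H,\tau)}_{s,t}:=J_H\bN_s^\tau(t)-J_H\bN_s^\tau(s).
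\end{gathered}
\end{equation}
This is a recursion in the weight: by \eqref{hom}, $\bN^\tau$ involves only those $Z^{(H,\tau')}$ with $|\tau'|<|\tau|$. Lemma~\ref{bounds} will show that $Z_{s,\cdot}$ is well defined and has a continuous adapted version. We set $U_t:=\int_0^t\Gamma(Z_{\ul s,s})^{-1}\,dN_s$ and add a third condition.
\begin{enumerate}[label=(D.\arabic*),ref=D.\arabic*,start=3]
\item\label{D3} $\int_s^{s'}\varphi\,dU^\tau=\cO(\e^{|\tau|}(s'-s)^{1/2})$ whenever $s\le s'$ lie in one cell, uniformly over progressive $\varphi$ with $|\varphi|\le1$.
\end{enumerate}
In the applications $U$ is either a multiple of $W$ or has Lipschitz paths.

\begin{Theorem}\label{conv}
Let \eqref{D1}--\eqref{D3} hold and let $w=w^\e$ be bounded in $\cU$. Let $Y$ be an adapted process with $\eta$-H\"older paths such that
\begin{equation}\label{Yeq}
Y_t=x_0+\int_0^t(b+\sigma_{w(s)})(t,s,Y)\,ds+\sum_{\tau\in\cT}\int_0^t\sigma_\tau(t,s,Y)\,dU^\tau_s.
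\end{equation}
Suppose that there are $u\in\cU$ and $\kappa\ge0$ such that, along a sequence $\e\to0$,
\[
\int_0^t(w(s)+\mu_s)\,ds\to\int_0^tu(s)\,ds,\qquad \sum_{t_{j+1}\le t}E\big[N^{\bullet_i}_{t_j,t_{j+1}}N^{\bullet_l}_{t_j,t_{j+1}}\big|\F_{t_j}\big]\to\kappa^2t\,\one_{\{i=l\}}
\]
in probability for all $t,i,l$. Then $Y$ converges in law to $X^{\kappa,u}$ in $C^\alpha$.
\end{Theorem}

\section{Moment estimates and proof of the convergence result}\label{S3}

\subsection{Moment estimates for Volterra operators}

A random function $f$ with values in a Banach space has \emph{order $\theta\ge0$ at $s$} if
\[
f(t)-f(r)=\cO\big((t-r)^{1/2}(\e+t-r\wedge s)^\theta\big)\quad\text{for all $t\ge s$ and $r\le t$.}
\]

\begin{Lemma}\label{schauder}
If $f$ has order $\theta$ at $s$, $k$ satisfies \eqref{ker} and $H+\theta<1$, then
\[
I[k]f(t')-I[k]f(t)=\cO\big((t'-t)^H(\e+t'-s)^\theta\big)\quad\text{for }s\le t\le t'.
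\]
The same is true with $\e$ replaced by $0$ in the hypothesis and the conclusion.
\end{Lemma}

\begin{proof}
Let $\Delta=t'-t$ and $\lambda=\e+t'-s$. The difference equals
\begin{multline*}
k(\Delta)(f(t')-f(t))+\int_t^{t'}k'(t'-r)(f(r)-f(t'))\,dr\\
+\int_{-\infty}^t\big(k'(t'-r)-k'(t-r)\big)(f(r)-f(t))\,dr.
\end{multline*}
The first two terms are $\cO(\Delta^H\lambda^\theta)$. The $L^q$-norm of the third is at most a constant times $\int_0^\infty\min\{1,\Delta/v\}v^{H-1}(\lambda+v)^\theta\,dv\le C\Delta^H\lambda^\theta$.
\end{proof}

Conditions \eqref{D1} and \eqref{D2} imply that for adapted $\varphi$ and $q\ge2$,
\begin{equation}\label{sum}
\Big\|\int_r^{r'}\varphi_{\ul v}\,dN^\tau_v\Big\|_{L^q}\le C_q(r'-r)^{1/2}(\e+r'-r)^{|\tau|}\sup_{v\in[r,r']}\|\varphi_{\ul v}\|_{L^{2q}}.
\end{equation}
Indeed, the at most two incomplete cells are covered by \eqref{D1}. On complete cells we subtract the conditional means and apply Burkholder's inequality. The means contribute a factor $C(r'-r)\le C(r'-r)^{1/2+|\tau|}$.

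\begin{Lemma}\label{bounds}
Let $\tau\in\cT$, and let \eqref{D1} and \eqref{D2} hold for the components of weight at most $|\tau|$. Then $\bN_s^\tau$ has order $|\tau|$ at $s$. If $a=(H,\tau)\in\mathcal A$, then
\[
Z^a_{s,t'}-Z^a_{s,t}=\cO\big((t'-t)^H(\e+t'-s)^{|\tau|}\big)\quad\text{for }s\le t\le t',
\]
and in particular $Z^a_{s,t}=\cO((\e+t-s)^{|a|})$. There is $L$, depending only on $\cT$, such that these bounds use the hypotheses only on the cells after time $s-L\ell$.
\end{Lemma}

\begin{proof}
We use induction on $|\tau|$. By \eqref{hom} and the induction hypothesis, the $(\tau,\tau')$-entries of $\Gamma(Z_{s,t})^{\pm1}$ are $\cO((\e+t-s)^{|\tau|-|\tau'|})$. So \eqref{sum} gives the required bound for increments of $\bN_s^\tau$ to the right of $s$. The second case in \eqref{model} then gives $\bN_s^\tau(r)=\cO((s-r)^{1/2}(\e+s-r)^{|\tau|})$ for $r<s$. Hence $\bN_s^\tau$ has order $|\tau|$, and Lemma~\ref{schauder} applies. Finally, $Z_{s,t}$ involves $\bN_s(r)$ only for $r\ge s-2\ell$. Each of the finitely many induction steps therefore looks back by at most $3\ell$.
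\end{proof}

\subsection{Proof of Theorem~\ref{conv}}

\emph{Step 1: a stopped equation.} Put
\[
F^H_\tau(t,s):=\sigma^H_\tau(t,s,Y)-\sigma^H_{\Gamma(Z_{\ul s,s})\tau}(t,\ul s,Y),\qquad e_s(Y):=\max_{H,\tau}\e^{|\tau|}\|F^H_\tau(\cdot,s)\|_{\beta,s},
\]
and $\zeta:=T\wedge\inf\{s\,|\,e_s(Y)>\e^{(1+\delta)/2}\}$. By \eqref{C3} and the continuity of $Z_{\ul s,\cdot}$, the function $e(Y)$ is upper semicontinuous from the right. So $e_\zeta(Y)\ge\e^{(1+\delta)/2}$ on $\{\zeta<T\}$. We define $\tilde Y$ cell by cell through
\begin{gather*}
\tilde Y_t=x_0+\int_0^t(b+\sigma_{w(s)})(t,s,Y)\,ds+\sum_{H\in\cH}I_H(M^{H,t}+R^{H,t})(t),\\
M^{H,t}_r:=\sum_\tau\int_0^r\sigma^H_\tau(t,\ul v,\tilde Y)\,dN^\tau_v,\qquad R^{H,t}_r:=\sum_\tau\int_0^{r\wedge\zeta}F^H_\tau(t,v)\,dU_v^\tau,
\end{gather*}
where $r\le t$. Since $dN=\Gamma(Z_{\ul s,s})\,dU$, induction over the cells shows that $\tilde Y=Y$ on $[0,\zeta]$.

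By \eqref{sum}, $M^{H,t}$ has order $0$ at every point. Summing \eqref{D3} over the cells gives
\begin{equation}\label{R}
R^{H,t}_{r,r'}=\cO\big(\e^{\delta/2}(r'-r)^{1/2}(\e+r'-r)^{1/2}\big).
\end{equation}
For $s<t$ the same bounds hold on $[0,s]$ for $(M^{H,t}-M^{H,s})/(t-s)^\beta$ and $(R^{H,t}-R^{H,s})/(t-s)^\beta$. The Lebesgue integral in $\tilde Y$ is uniformly H\"older with exponent $\beta':=\beta\wedge(H_0+1/2)\ge H_0\vee\bar\theta$. By Lemma~\ref{schauder},
\begin{equation}\label{incr}
\tilde Y_{s,t}=\sum_{H\in\cH}\Big(I_H(M^{H,t}+R^{H,t})(t)-I_H(M^{H,t}+R^{H,t})(s)\Big)+\cO((t-s)^{\beta'}),
\end{equation}
and $\tilde Y_{s,t}=\cO((t-s)^{H_0})$. Thus $\|\tilde Y\|_{\alpha'}=\cO(1)$ for every $\alpha'<H_0$.

\emph{Step 2: a local expansion.} In this step the constants may contain powers of $\log(1/\e)$. We claim that for $\theta=\bar\theta$, grid points $s$ and $t\ge s$,
\begin{equation}\label{exp}
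\tilde Y_{s,t}-\sum_aZ^a_{s,t}V_a(s,\tilde Y)=\cO((\e+t-s)^\theta).
\end{equation}
This is true for $\theta=0$. As $\bar\theta\le1/2+H_0$, it suffices to pass from any $\theta\le1/2$ to $(\theta+H_0)\wedge\bar\theta$. Fix $t$ and $H$, and abbreviate $S_\xi(s):=\sigma_\xi^H(t,s,\tilde Y)$. Lemmas~\ref{reexp} and~\ref{bounds} give
\begin{equation}\label{S}
S_\tau(s')-S_{\Gamma(Z_{s,s'})\tau}(s)=\cO((\e+s'-s)^{\theta-|\tau|})\quad\text{for }s\le s'\le t.
\end{equation}
Let $D_s(r):=M^{H,t}_r-M^{H,t}_s-S_{\bN_s(r)}(s)$. By \eqref{model},
\begin{align*}
D_s(r)&=\sum_\tau\int_s^r\big(S_\tau(\ul v)-S_{\Gamma(Z_{s,\ul v})\tau}(s)\big)\,dN^\tau_v&&\text{for }r\ge s,\\
D_s(r)&=D_{\ul r}(r)-D_{\ul r}(s)-\sum_\tau\bN_s^\tau(r)\big(S_\tau(s)-S_{\Gamma(Z_{\ul r,s})\tau}(\ul r)\big)&&\text{for }r<s.
\end{align*}
So $D_s$ has order $\theta$ at $s$, by \eqref{sum}, \eqref{S} and Lemma~\ref{bounds}. By \eqref{R}, so does $R^{H,t}$.

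The terms of \eqref{incr} with $H>1/2$ are $\cO((t-s)^{\bar\theta})$ by \eqref{gap}. For $H\le1/2$ we may replace $I_H$ by $J_H$ with an error $\cO(\ell^{-3}(t-s))$, since the difference of their kernels is smooth. We insert
\[
M^{H,t}=M_s^{H,t}+D_s+\sum_\tau S_\tau(s)\bN_s^\tau.
\]
Lemma~\ref{schauder}, applied with the order $\theta\wedge(\bar\theta-H)$, bounds the contributions of $D_s$ and $R^{H,t}$ as required. If $H+|\tau|>1/2$, then $\bN^\tau_s$ has order $\bar\theta-H$ by \eqref{gap}, so it contributes $\cO((\e+t-s)^{\bar\theta})$. Every other $\tau$ contributes $S_\tau(s)Z_{s,t}^{(H,\tau)}$, and $|S_\tau(s)-V_{(H,\tau)}(s,\tilde Y)|\le C(t-s)^\beta$. This proves \eqref{exp}.

\emph{Step 3: removal of the stopping.} On each cell, $Z_{\ul t,t}$ and the left-hand side of \eqref{exp} with $s=\ul t$ have increments $\cO(|t'-t|^{H_0\wedge1/2})$. We interpolate between this bound and the pointwise ones, apply Kolmogorov's criterion and take the maximum over the $T/\e$ cells. This costs an arbitrarily small power of $\e$. So for each $\delta'>0$, with probability tending to one, the hypotheses of Lemma~\ref{reexp} hold simultaneously for all pairs $(\ul t,t)$, with $x=\tilde Y$, $z=Z_{\ul t,t}$, $\lambda=\e$, $\theta=\bar\theta$ and $\Lambda=\e^{-\delta'}$. For small $\delta'$ this gives
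\[
\sup_te_t(\tilde Y)\le C\e^{1/2+\delta-C\delta'}<\e^{(1+\delta)/2}.
\]
Since $e_\zeta(\tilde Y)=e_\zeta(Y)$, we have $\zeta=T$ and $\tilde Y=Y$ with probability tending to one.

\emph{Step 4: the limit.} Let $\bar N:=N-\int_0^\cdot\mu_s\,ds$. It is a martingale along the grid, and $\bar N^\tau_{s,t}=\cO(\e^{|\tau|}(t-s)^{1/2})$. So the pair $(\tilde Y,\bar N)$ is tight, with $\tilde Y$ regarded in $C^\alpha$. Let $(X',B)$ be a limit point. Only the components $B^{\bullet_l}$ are non-zero. By the hypothesis and the moment bounds, they are continuous martingales in the filtration of $(X',B)$ with covariations $\kappa^2t\one_{\{i=l\}}$. Hence they form $\kappa$ times a Brownian motion. Moreover, $N+\int w\,ds$ converges jointly to $B+\int u\,ds$.

Fix $t$ and $H$, and let $G:=M^{H,t}+\int_0^\cdot\sigma^H_{w(s)}(t,s,\tilde Y)\,ds$. Approximate $G$ by Riemann sums against $N+\int w\,ds$, along a fixed partition rounded to the grid. By \eqref{C3} and \eqref{sum}, the $L^2$-error is small with the mesh of the partition, uniformly for small $\e$. The sums converge in law jointly with $\tilde Y$. It follows that $G$ converges jointly to
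\[
\sum_l\int_0^\cdot\sigma^H_l(t,s,X')\,dB^{\bullet_l}_s+\int_0^\cdot\sigma^H_{u(s)}(t,s,X')\,ds.
\]
By tightness, the convergence holds in every H\"older norm of exponent below $1/2$. The map $f\mapsto I_Hf(t)$ is continuous for exponents above $1/2-H$, and $I_HR^{H,t}(t)\to0$ by \eqref{R}. Thus $X'$ solves the equation for $X^{\kappa,u}$, whose solution is unique in law.\qed

\section{Approximations, changes of measure and oscillating controls}\label{S4}

We write $\supp Y$ for the support of the law of $Y$ in $C^\alpha$. We shall use repeatedly that a limit in law of processes with values in a closed set has its support in that set.

\subsection{Approximation of the noise by controls}

\begin{Proposition}\label{P1}
$\supp X\subset\overline{\{y_{u-\br_{1/2}/2}\,|\,u\in\cU_-\}}$.
\end{Proposition}

\begin{proof}
Let $N^{\bullet_l}$ be constant on the first half of each cell and have slope $\pm2\e^{-1/2}$ on the second half. The signs are independent and symmetric, and are revealed at the midpoint of the cell. Put $dN^\tau_s:=N^{\bullet_j}_{\ul s,s}\,dN^{\bullet_l}_s$ for $\tau=[(1/2,\bullet_j)]_l$, and $N^\tau:=0$ for the remaining trees. Then \eqref{D1} and \eqref{D2} hold with $\mu=\br_{1/2}/2$. Lemma~\ref{bounds} gives $\dot U^\tau_s=\cO(\e^{|\tau|-1/2})$, and hence \eqref{D3}.

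For $\tau=[(1/2,\bullet_j)]_l$, the identity $\dot N=\Gamma(Z_{\ul s,s})\dot U$ reads $\dot N^\tau_s=\dot U^\tau_s+N^{\bullet_j}_{\ul s,s}\dot N_s^{\bullet_l}$. So $\dot U^\tau=0$, and the paths of $\dot U$ lie in $\cU_-$. The process $Y:=y_{\dot U-\br_{1/2}/2}$ solves \eqref{Yeq} with $w=-\br_{1/2}/2$. By Theorem~\ref{conv}, it converges in law to $X^{1,0}=X$.
\end{proof}

\subsection{Changing the drift and the intensity of the noise}

\begin{Proposition}\label{P2}
For each $\kappa_0\in(0,1)$ there is $\delta_0>0$ with the following property. If $\kappa\in[\kappa_0,1]$, $\varsigma\in[0,\delta_0]$, $w\in\cU$, and $v\in\cU_-$ satisfies $|v|\le\delta_0$, then
\[
\supp X^{\kappa',\,w+v-\varsigma\br_{1/2}}\subset\supp X^{\kappa,w},\qquad\text{where }\kappa':=(\kappa^2-2\varsigma)^{1/2}.
\]
\end{Proposition}

\begin{proof}
Let $U:=\kappa\sum_lW^l\bullet_l$. Define $N$ and $Z$ by \eqref{model} and $dN=\Gamma(Z_{\ul s,s})\,dU$, recursively in the weight. Then $Y:=X^{\kappa,w}$ solves \eqref{Yeq} under every measure equivalent to $P$. We shall prescribe the conditional means of
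\[
\xi_j^\tau:=\e^{-1/2-|\tau|}N^\tau_{t_j,t_{j+1}},\qquad\tau\in\cT.
\]
Let $E_j$ denote the conditional expectation under $P$ given $\F_{t_j}$. Note that $E_j[\xi_j]=0$.

\emph{Step 1: uniform moments.} Call $Q=\prod_jD_j\cdot P$ \emph{tame} if each $D_j$ is $\F_{t_{j+1}}$-measurable with $|D_j-1|\le1/2$ and $E_j[D_j]=1$, and if $|\mu|\le1$ under $Q$. The measure $P$ is tame. Given $\F_{t_j}$, the conditional measures of $P$ and a tame $Q$ on $\F_{t_{j+1}}$ agree up to a factor $2$. So within a cell the BDG inequality gives
\[
\Big\|\int_s^{s'}\varphi\,dW\Big\|_{L^q(Q)}\le C_q(s'-s)^{1/2}\sup_{r\in[s,s']}\|\varphi_r\|_{L^q(Q)}.
\]
This yields \eqref{D3}. With Lemma~\ref{bounds} and induction on the weight, it also yields \eqref{D1}. The constants are the same for all tame $Q$.

The argument also applies to $Q(\cdot\,|A)$, for $A\in\F_{t_i}$, on the cells after $t_i$. By the last assertion of Lemma~\ref{bounds}, there are thus $L',R$, independent of $\e$, $\kappa$ and $Q$, such that
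\begin{equation}\label{cond}
E_Q[|\xi_j|^4\,|\,\mathscr G_j]\le R/2.
\end{equation}
Here $\mathscr G_j:=\F_{\ul{t_j-L'\ell}}$ if $t_j\ge L'\ell$, and $\mathscr G_j$ is trivial otherwise. Let $G_j:=\{E_j[|\xi_j|^4]\le R\}$.

\emph{Step 2: non-degeneracy.} We show that there is $c_0>0$, depending only on $R$, $\kappa_0$ and $\cT$, such that
\begin{equation}\label{nondeg}
E_j[(\lambda\cdot\xi_j)^2]\ge c_0|\lambda|^2\quad\text{on $G_j$, for all }\lambda\in\R^\cT.
\end{equation}
For $t$ in the cell, $Z^{(H,\tau)}_{t_j,t}$ is the sum of $\int_{t_j}^tK_H(t-s)\,dN^\tau_s$ and an $\F_{t_j}$-measurable term. For $\tau=[a_1,\dots,a_k]_l$, the differential $dN^\tau_t$ is a positive multiple of $\kappa\prod_iZ^{a_i}_{t_j,t}\,dW^l_t$. By induction, given $\F_{t_j}$, the variable $\xi_j^\tau$ lies in the sum of the Wiener chaoses of orders at most $k:=\#\tau$, and its component of order $k$ does not depend on the past.

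Rescale the cell to $[0,1]$. The kernel of this component on $\{s_1<\dots<s_k\}$ is then $\kappa^k$ times a linear combination, with positive coefficients, of the functions
\begin{equation}\label{mono}
\prod_{i<k}(s_{\pi(i)}-s_i)^{H_i-1/2}\,e_{l_1}\otimes\dots\otimes e_{l_k}.
\end{equation}
The combination runs over the numberings of the vertices that increase towards the root. Vertex $i$ has label $l_i$ and is joined to its parent $\pi(i)$ by an edge with label $H_i$, and $e_1,\dots,e_d$ is the standard basis of $\R^d$. The data $(\pi(i),H_i,l_i)_i$ determine $\tau$.

For distinct data, the functions \eqref{mono} are linearly independent. This is clear for $k\le2$. For $k\ge3$ all $H_i$ are below $1/2$, and $s_1$ occurs in exactly one factor. The functions $s_1\mapsto(s_i-s_1)^{H-1/2}$ with $i\ge2$ and $H<1/2$ are linearly independent, as one sees by continuing them to the upper half-plane and letting $s_1\to s_i$. We may therefore separate the terms according to $(\pi(1),H_1)$, and continue with $s_2$, and so on.

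Let $\lambda_{(k)}$ be the part of $\lambda$ belonging to trees with $k$ vertices. Projection on the $k$-th chaos gives, on $G_j$ and for some $c_1>0$,
\[
E_j[(\lambda\cdot\xi_j)^2]^{1/2}\ge c_1|\lambda_{(k)}|-R^{1/4}\sum_{k'>k}|\lambda_{(k')}|.
\]
Downward induction on $k$ proves \eqref{nondeg}.

\emph{Step 3: the densities.} Let $\bar\xi_j:=\xi_j\one_{\{|\xi_j|^2\le2R/c_0\}}$. On $G_j$ the symmetric matrix $\Sigma_j:=E_j[\xi_j\otimes\bar\xi_j]$ is at least $c_0/2$. For an $\F_{t_j}$-measurable vector $z$ that vanishes outside $G_j$, put
\[
D_j:=1+(\Sigma_j^{-1}z)\cdot(\bar\xi_j-E_j[\bar\xi_j])\text{ on $G_j$},\qquad D_j:=1\text{ otherwise}.
\]
Then $E_j[D_j]=1$ and $E_j[D_j\xi_j]=z$. Also $|D_j-1|\le1/2$ if $|z|$ is below a constant that depends only on $R$ and $c_0$.

We choose the densities successively. Suppose that $Q_j:=\prod_{i<j}D_i\cdot P$ is tame. Then $Q_j(G_j|\mathscr G_j)\ge1/2$, by \eqref{cond} and Markov's inequality. Let $\vartheta_j:=\one_{G_j}/Q_j(G_j|\mathscr G_j)\le2$, and let $v_j$ be the average of $v$ over the cell. We take
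\[
z^\tau:=\e^{1/2-|\tau|}\vartheta_j(v_j-\varsigma\br_{1/2})^\tau.
\]
As $|\tau|\le1/2$, this is admissible and $Q_{j+1}$ is tame, provided $\delta_0$ is small. Under the final measure $Q$ we have $\mu_{t_j}=\vartheta_j(v_j-\varsigma\br_{1/2})$.

\emph{Step 4: conclusion.} Since $E_Q[\vartheta_j|\mathscr G_j]=1$, the bounded variables $\vartheta_i-1$ and $\vartheta_j-1$ are orthogonal when $|t_i-t_j|>L'\ell+\e$. As $\ell\to0$, it follows that $\int_0^t\mu_s\,ds\to\int_0^t(v(s)-\varsigma\br_{1/2})\,ds$ in $L^2(Q)$. By It\^o's formula, the increments over a cell satisfy
\[
N^{\bullet_i}N^{\bullet_l}=N^{[(1/2,\bullet_i)]_l}+N^{[(1/2,\bullet_l)]_i}+\kappa^2\e\one_{\{i=l\}}.
\]
The conditional mean under $Q$ is therefore $\e(\kappa^2-2\varsigma\vartheta_j)\one_{\{i=l\}}$. By Theorem~\ref{conv}, the law of $Y$ under $Q$ converges to that of $X^{\kappa',w+v-\varsigma\br_{1/2}}$. The claim follows because $Q$ is equivalent to $P$.
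\end{proof}

\subsection{Elimination of the higher-order trees}

Let $\cU_0$ be the set of controls $\sum_l\dot h^l\bullet_l-\sum_{H\in\cH_-}c_H\br_H$ with $\dot h$ bounded and constants $c_H\ge0$. Let $\mathcal C$ be the set of all $v\in\cU$ such that
\[
y_{u+v}\in\overline{\{y_{u+v'}\,|\,v'\in\cU_0\}}\quad\text{for every }u\in\cU.
\]
It contains $\cU_0$ and is closed under addition. By Theorem~\ref{conv} with $N=0$, it is also closed under weak$^*$ limits of sequences.

We write $A\gr_HB:=(H,A)\gr B$ for trees $A,B$. These products satisfy the version with edge labels of the pre-Lie identity~\cite{CL},
\begin{equation}\label{prelie}
A\gr_H(A_1\gr_{H'}A_2)=(A\gr_HA_1)\gr_{H'}A_2+A_1\gr_{H'}(A\gr_HA_2)-(A_1\gr_{H'}A)\gr_HA_2.
\end{equation}
Indeed, the first term on the right attaches $A$ to $A_1$, and the other two together attach both $A$ and $A_1$ to $A_2$. Furthermore, every tree with at least two vertices is a linear combination of products $A\gr_HB$ with the same vertex and edge labels. This follows by induction on $k$, since $a_1\gr[a_2,\dots,a_k]_l-[a_1,\dots,a_k]_l$ is a sum of trees with $k-1$ branches at the root.

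\begin{Proposition}\label{P3}
$\cU_-\subset\mathcal C$.
\end{Proposition}

\begin{proof}
Let $\mathsf C$ be the closed convex cone of all $\xi\in\R^\cT$ such that $\lambda\one_J\xi\in\mathcal C$ for all $\lambda\ge0$ and all intervals $J$. Let $\mathsf D:=\mathsf C\cap(-\mathsf C)$. Every bounded $\mathsf D$-valued control is in $\mathcal C$, by approximation with step functions. So we must show that $\cT_-\subset\mathsf D$.

We use downward induction on $\nu(\tau):=(1/2-|\tau|)/\#\tau\ge0$. The largest value is attained only by the trees $\bullet_l$, which lie in $\mathsf D$. Fix a smaller value $\nu$ and put $\deg\tau:=|\tau|-1/2+\nu\#\tau$. By the induction hypothesis, all trees of negative degree are in $\mathsf D$. We must treat the trees in $\cT_-$ of degree zero. Note that
\begin{equation}\label{deg}
\deg(A\gr_HB)=\deg A+\deg B+H+1/2\quad\text{and}\quad\deg\ge-1/2.
\end{equation}

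\emph{Step 1: averaging.} Let $z\in\mathbb C^\cT$ be supported on trees of negative degree, and let $\phi_H:=\pi(H+1/2)/2$. We claim that, for certain constants $k_H>0$,
\begin{equation}\label{Q}
\cQ(z):=\sum_{\deg(A\gr_HB)=0}k_H\operatorname{Re}\big(z_A\bar z_Be^{-i\phi_H}\big)\,A\gr_HB\ \in\ \mathsf C.
\end{equation}
Let $\lambda\in[0,1]$ and $\omega:=2\pi/\e$. Put $\dot N^\tau_s:=\lambda\e^{\deg\tau}\operatorname{Re}(z_\tau e^{i\omega s})$ on the cells contained in $J$, and $\dot N:=0$ elsewhere. The family $(\e^{-\nu\#\tau}N^\tau)_\tau$ satisfies \eqref{D1} and \eqref{D2} with $\mu=0$. By \eqref{hom}, multiplying each $N^\tau$ by $\e^{\nu\#\tau}$ multiplies $U^\tau$ by the same factor. Hence Lemma~\ref{bounds} gives $|\dot U^\tau|\le C\e^{\deg\tau}$, which implies \eqref{D3}.

Let $v^\e\in\mathcal C$ be the part of $\dot U$ of negative degree. Then $v^\e-\dot U$ is bounded. Along a subsequence it has a weak$^*$ limit $v$, which is supported on degree zero. For any $u\in\cU$, the path $y_{u+v^\e}$ solves \eqref{Yeq} with $w=u+v^\e-\dot U$. So it converges to $y_{u+v}$ by Theorem~\ref{conv}, and $v\in\mathcal C$.

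Now $\dot U^\tau$ is a polynomial in $\lambda$ of bounded degree, so its coefficients are also bounded by $C\e^{\deg\tau}$. The linear term of $\dot U$ is $\dot N$, which has negative degree. The quadratic term is
\[
-\sum_{H,A,B}\big(J_HN^A(s)-J_HN^A(\ul s)\big)\dot N^B_s\,A\gr_HB.
\]
The part containing $J_HN^A(\ul s)$ has mean zero on each cell. For $H<1/2$, since $\omega\ell\to\infty$,
\[
\omega^{H+1/2}\int_0^\infty K_H(r)\chi(r/\ell)e^{-i\omega r}\,dr\to e^{-i\phi_H}\int_0^\infty r^{H-1/2}e^{-r}\,dr.
\]
So on the cells at distance more than $3\ell$ from the left end of $J$, the function $J_HN^A(s)$ is asymptotically a positive constant times $\lambda\e^{\deg A+H+1/2}\operatorname{Re}(z_Ae^{i(\omega s-\phi_H)})$. For $H=1/2$ this is exact up to an additive constant. Averaging over the cells gives $|v-\lambda^2\one_J\cQ(z)|\le C\lambda^3$. For $\lambda^{-2}\in\mathbb N$ we have $\lambda^{-2}v\in\mathcal C$. Letting $\lambda\to0$ proves \eqref{Q}.

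\emph{Step 2: mixed products.} Let $A\ne B$, $H<1/2$ and $\deg(A\gr_HB)=0$. By \eqref{deg}, $A$ and $B$ have negative degree. Suppose that $\cQ(A)\in\mathsf D$. For $t>0$ and $z\in\mathbb C$, the cone $\mathsf C$ contains
\begin{multline*}
\cQ(tzA+t^{-1}B)-t^2|z|^2\cQ(A)\\
=t^{-2}\cQ(B)+k_H\operatorname{Re}(ze^{-i\phi_H})A\gr_HB+k_H\operatorname{Re}(\bar ze^{-i\phi_H})B\gr_HA.
\end{multline*}
Let $t\to\infty$. As $\sin2\phi_H\ne0$, the two real parts take all values in $\R^2$. Hence $A\gr_HB$ and $B\gr_HA$ lie in $\mathsf D$.

\emph{Step 3: squares.} We show by induction on $\#A$ that $\cQ(A)\in\mathsf D$ whenever $\deg A<0$. As $\cos\phi_{1/2}=0$, the vector $\cQ(A)$ is either zero or a positive multiple of $A\gr_HA$, for the unique $H<1/2$ with $\deg(A\gr_HA)=0$. Assume the latter.

If $\#A=1$, then \eqref{Q} shows that all $\bullet_l\gr_H\bullet_l$ lie in $\mathsf C$, and so does their sum $\br_H$. Since $-\lambda\one_J\br_H=-\lambda\br_H+\lambda\one_{J^c}\br_H$ and $-\lambda\br_H\in\cU_0$, also $-\br_H\in\mathsf C$. Therefore each $\bullet_l\gr_H\bullet_l$ is in $\mathsf D$.

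If $\#A\ge2$, write the right factor of $A\gr_HA$ as a combination of products $A_1\gr_{H'}A_2$ and apply \eqref{prelie}. Each resulting product has degree zero. One of its factors is $A_1$ or $A_2$, which have fewer vertices than $A$, and the other has more vertices than $A$. By Step 2 and the induction hypothesis, the product lies in $\mathsf D$.

By Steps 2 and 3, $\mathsf D$ contains all products $A\gr_HB$ of degree zero with $H<1/2$. These span the trees of degree zero in $\cT_-$.
\end{proof}

\section{State-dependent coefficients with one Lipschitz derivative}\label{S5}

We work in the setting of Theorem~\ref{low} and write $K=K_H$, $\gamma=H+1/2$, and $b,\sigma$ for $\bar b,\bar\sigma$. Let $\rho:=\sum_lD\sigma_l\,\sigma_l$. As in Lemma~\ref{loc}, we may multiply the coefficients by a smooth cut-off. So we assume that they vanish outside a fixed ball, and that $b$ and $D\sigma$ are Lipschitz.

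A \emph{field} is a Lipschitz map $\R^m\to\R^m$ that vanishes outside this ball. A \emph{drift} is a progressive field-valued process with uniformly bounded Lipschitz constants. For a drift $f$ and $\kappa\in\{0,1\}$, let $X[\kappa,f]$ solve
\begin{equation}\label{Xf}
Y_t=x_0+\int_0^tK(t-s)\big(f_s(Y_s)\,ds+\kappa\sigma(Y_s)\,dW_s\big).
\end{equation}
If $Y$ solves \eqref{Xf} with an additional term $e_t$ on the right, then \eqref{b1}, \eqref{b2} and Gronwall's lemma give, for large $q$,
\begin{equation}\label{stab}
E\big[\|Y-e-X[\kappa,f]\|_\infty^q\big]\le C\int_0^TE[|e_t|^q]\,dt.
\end{equation}

\subsection{Available directions and short excursions}

Fix $\kappa$. The \emph{basic drifts} are $\sigma\dot h_s$ if $\kappa=1$, and $\sigma\dot h_s-c\rho$ if $\kappa=0$. Here $\dot h$ is bounded and progressive and $c\ge0$ is constant. Given $\phi:[0,T]\to[0,\infty)$, call a drift $g$ \emph{$\phi$-available} if for each drift $f$ and each $\delta'>0$ there is a basic drift $g'$ with
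\[
P\big(|X[\kappa,f+g]_t-X[\kappa,f+g']_t|\le\phi(t)+\delta'\text{ for all }t\big)\ge1-\delta'.
\]
When drifts are added, so are the functions $\phi$. For $r\ge0$, let $\cK_r$ be the set of fields $w$ such that $\lambda\one_A\one_Jw$ is $r\one_J$-available for all $\lambda>0$, $J=[t_0,t_1)$ and $A\in\F_{t_0}$. Clearly $\cK_r=\bigcap_{r'>r}\cK_{r'}$.

\begin{Lemma}\label{cone}
Every $\cK_r$-valued drift $g$ that vanishes outside $J$ is $r\one_J$-available. The set $\cK_r$ is a convex cone and contains each field that is a uniform limit of its elements.
\end{Lemma}

\begin{proof}
In $L^q(dt\otimes P)$, with the supremum norm on fields, $g$ is a limit of finite sums $\sum_{i\le k}\lambda_i\one_{A_i}\one_{J_i}w_i$ of the above form, with $w_i\in\cK_r$ and $J_i\subset J$. By \eqref{stab}, we may assume that $g$ is such a sum. Cut time into short intervals, split each of them into $k$ equal pieces, and use $k$ times the $i$-th summand on the $i$-th piece. The resulting drift $\hat g$ is $r\one_J$-available, because the pieces are disjoint. The solutions $Y=X[\kappa,f+\hat g]$ are tight, and $\hat g-g$ has mean zero on each short interval. So $K*((\hat g-g)(Y))\to0$ uniformly in probability as the intervals shrink, and \eqref{stab} proves the first assertion. Convexity is a special case of it, and closedness follows from \eqref{stab}.
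\end{proof}

\begin{Lemma}\label{exc}
Let $(G_s)_{s\in[0,1]}$ be a deterministic $\cK_r$-valued drift with $\|G_s\|_\infty\le r'$. For $x\in\R^m$ let $y=x+K*(G(y))$ on $[0,1]$, and put $w(x):=\int_0^1G_s(y(s))\,ds$. Then $w\in\cK_{r+2r'}$.
\end{Lemma}

\begin{proof}
By Gronwall's lemma, $w$ is a field. Fix $\lambda$, $A$, $J$ and $f$. Let $\ell:=\e^{1-\gamma}/\lambda$, so that $\ell\to0$ and $\ell/\e\to\infty$. Consider the periods $[s_j,s_{j+1})\subset J$, where $s_j=t_0+j\ell$. Let $g_s:=\one_A\e^{-\gamma}G_{(s-s_j)/\e}$ on $[s_j,s_j+\e]$ and $g:=0$ elsewhere. This drift is $r\one_J$-available. Put
\[
Y:=X[\kappa,f+g],\qquad w_j:=\e^{\gamma-1}\int_{s_j}^{s_j+\e}g_s(Y_s)\,ds.
\]
Let $e^0_t:=\int_{s_j}^tK(t-s)g_s(Y_s)\,ds$ on the $j$-th period, and $e^0:=0$ outside the periods. Then $|e^0|\le(r'/\gamma)\one_J\le2r'\one_J$. Also $|e_t^0|\le C((t-s_j)/\e)^{\gamma-1}$, so $e^0\to0$ in $L^q(dt)$.

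Let $\bar Y$ be the right-hand side of the equation for $Y$, with $g_s(Y_s)$ replaced on the $j$-th period by its average $\lambda w_j$. Then $|Y-\bar Y-e^0|\le C\ell^\gamma$. Indeed, a period ending before $t-\ell$ contributes at most $C\ell$ times the oscillation of $K(t-\cdot)$ on it, and these oscillations sum to at most $K(\ell)$. Apart from $e^0$, the other two periods contribute at most $C\ell^\gamma$.

The processes $\bar Y$ are tight. So on $A$ the path $t\mapsto Y_{s_j+\e t}$ solves the equation for $y$ with $x=\bar Y_{s_j}$, up to an error that tends to zero in probability, uniformly in $t$ and $j$. Hence $\max_j|w_j-\one_Aw(\bar Y_{s_j})|\to0$ in probability. Thus $Y$ solves \eqref{Xf} for the drift $f+\lambda\one_A\one_Jw$, with a bounded additional term $e$ such that $\|e-e^0\|_\infty\to0$ in probability. By \eqref{stab}, $Y-e^0\to X[\kappa,f+\lambda\one_A\one_Jw]$ uniformly in probability. This gives the claim.
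\end{proof}

Let $\cN_r$ be the set of fields $V$ with Lipschitz derivative such that $\pm V$ and $\pm DV\,V$ lie in $\cK_r$.

\begin{Lemma}\label{start}
$\sigma_1,\dots,\sigma_d\in\cN_0$.
\end{Lemma}

\begin{proof}
Clearly $\pm\sigma_l\in\cK_0$. For $G=a\sigma_l$, Lemma~\ref{exc} gives $w=a\sigma_l+a^2D\sigma_l\,\sigma_l/(\gamma+\gamma^2)+O(a^3)$. Subtracting $a\sigma_l$, dividing by $a^2$ and letting $a\to0$ shows that $D\sigma_l\,\sigma_l\in\cK_0$. It remains to show that $-\rho\in\cK_0$. For $\kappa=0$ this follows from $-\one_A\one_J\rho=-\rho+(1-\one_A\one_J)\rho$.

Let $\kappa=1$ and use the grid of mesh $\e$. On the second half of each cell contained in $J$, put $\dot h^l_s:=-\lambda'\one_A\e^{-H}\operatorname{sgn}(W^l_{\ul s,\ul s+\e/2})$, and let $\dot h:=0$ elsewhere. For $Y:=X[1,f+\sigma\dot h]$, the drift contributes at most $C\e^{\gamma-H}=C\e^{1/2}$ to increments within a cell. Hence
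\[
Y_{\ul s,s}=z_s+\sigma(Y_{\ul s})\int_{\ul s}^sK(s-t)\,dW_t+\cO(\e^{2H}+\e^{1/2}),
\]
where $z_s=\cO(\e^H)$ is $\F_{\ul s}$-measurable. On the second halves of these cells, Taylor's formula and Brownian scaling give
\[
E[\sigma(Y_s)\dot h_s|\F_{\ul s}]=-\lambda'\one_A\,\psi((s-\ul s)/\e)\,\rho(Y_{\ul s})+\cO(\e^H+\e^{1/2-H})
\]
with a fixed bounded function $\psi>0$ on $[1/2,1]$. Choose $\lambda'$ so that $\lambda'\int_{1/2}^1\psi=\lambda$. By Burkholder's inequality, the convolution of $K$ with the conditionally centered part of $\sigma(Y)\dot h$ is $\cO(\e^{1/2-H})$. Therefore $e:=K*(\sigma(Y)\dot h+\lambda\one_A\one_J\rho(Y))$ is $\cO(\e^H+\e^{1/2-H})$ at each time. It varies by at most $C\e^{1/2}$ on a cell, so $\|e\|_\infty\to0$ in every $L^q$. Now apply \eqref{stab}.
\end{proof}

\subsection{Invariance under flows}

The next lemma takes the place of \eqref{prelie}. Unlike differentiation, composition with a flow does not lose regularity.

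\begin{Lemma}\label{flow}
There is $C_0$, depending only on $H$, such that the following holds for each $V\in\cN_r$ with flow $(\Phi_t)$, where $r_1:=C_0\|V\|_\infty$.
\begin{enumerate}[(i)]
\item If $\pm w\in\cK_r$, then $\pm DV\,w\in\cK_r$. In particular, $\cN_r$ is a linear space.
\item If $w\in\cK_r$, then $w\circ\Phi_1$ and $(D\Phi_1)^{-1}(w\circ\Phi_1)$ lie in $\cK_{r+r_1}$.
\item If $V'\in\cN_r$, then $V'\circ\Phi_1\in\cN_{r+3r_1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u_1:=3\cdot\one_{[1/3,2/3]}$ and $\theta\in\{0,\pm1\}$. There is a bounded $u$ on $[0,1]$ such that $K*u=1$ on $[1/3,2/3]$ and $\int_0^1u\,(K*u_1)=\theta$. To obtain it, solve Abel's equation on $[0,2/3]$ with a smooth right-hand side that vanishes near $0$, and choose a suitable constant value on $(2/3,1]$. Let $C_0$ bound $2\|u\|_\infty$ for the three values of $\theta$.

Let $w$ be any field, $r'\ge r$, and $\tilde w\in\cK_{r'}$ with $\Delta:=\|\tilde w-w\|_\infty\le1$. For $a\in(0,1]$ we apply Lemma~\ref{exc} to $G=auV+a^{3/2}u_1\tilde w$. The constants below depend on $V$ and on the Lipschitz constant of $w$, but not on that of $\tilde w$. We have
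\begin{align*}
y&=x+aV(x)K*u+a^{3/2}w(x)K*u_1+O(a^2+a^{3/2}\Delta),\\
a\int_0^1uV(y)&=aV(x)\int_0^1u+a^2(DV\,V)(x)\int_0^1u\,(K*u)\\
&\quad+\theta a^{5/2}(DV\,w)(x)+O(a^3+a^{5/2}\Delta),
\end{align*}
and $|\int_0^1u_1\tilde w(y)-w(x+aV(x))|\le\Delta+Ca^{3/2}$. Since $V\in\cN_r$, we may subtract the multiples of $V$ and $DV\,V$. Dividing by $a^{3/2}$, we obtain a field $\hat w\in\cK_{r'+ar_1+Ca^{3/2}}$ with
\begin{equation}\label{step}
\|\hat w-w\circ(\id+aV)-\theta a\,DV\,w\|_\infty\le(1+Ca)\Delta+Ca^{3/2}.
\end{equation}

For (i), take $\Delta=0$ and add the fields obtained for $(w,\pm1)$ and $(-w,0)$. Then divide by $a$ and let $a\to0$. Linearity of $\cN_r$ follows by expanding $D(V+V')(V+V')$.

For (ii), let $w_t:=w\circ\Phi_t$ and $\theta=0$, or $w_t:=(D\Phi_t)^{-1}(w\circ\Phi_t)$ and $\theta=-1$. In both cases the fields $w_t$, $t\in[0,1]$, are uniformly Lipschitz, and $w_{t+a}=w_t\circ(\id+aV)+\theta a\,DV\,w_t+O(a^2)$. Take $a=1/k$ and apply \eqref{step} successively to $w_0,w_a,\dots,w_{1-a}$, using each $\hat w$ as the next $\tilde w$. This gives an element of $\cK_{r+r_1+Ca^{1/2}}$ within distance $Ca^{1/2}$ of $w_1$. Let $k\to\infty$.

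For (iii), let $V'':=V'\circ\Phi_1$ and $w:=(D\Phi_1\,V'')\circ\Phi_{-1}$. Applying (ii) to $V$ and then to $-V$ gives $\pm V''\in\cK_{r+r_1}$ and $\pm w\in\cK_{r+2r_1}$. Since $DV''\,V''=(DV'\,w)\circ\Phi_1$, the claim follows from (i) and (ii).
\end{proof}

Let $(\V,\|\cdot\|)$ be the space of maps in $W^{2,m+2}(\R^m,\R^m)$ that vanish outside our ball. It embeds into $C^1_b$. It is separable, reflexive and $2$-smooth, so the upper BDG inequality holds for $\V$-valued It\^o integrals; see for instance~\cite{Zh}. Let $\V_r\subset\cK_r$ be the closure of $\cN_r$ in $\V$.

\begin{Lemma}\label{psi}
There is $C_1$ such that for each sufficiently small $r>0$ one can assign to $Z\in\V_r$, measurably, a diffeomorphism $\Psi(Z)$ of $\R^m$ with the following properties. The maps $\Psi(Z)^{\pm1}$ are $C_1$-Lipschitz. For all $r'\ge r$, composition with either of them maps $\V_{r'}$ into $\V_{C_1r'}$ with norm at most $C_1$. Moreover,
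\[
\|\Psi(Z)-\id-Z\|_\infty\le C_r\|Z\|^{1/H}.
\]
\end{Lemma}

\begin{proof}
Let $\Phi^V$ be the flow of $V$. If $\|V\|\le1$ and $|t|\le1$, then $\|\xi\circ\Phi^V_t\|\le C\|\xi\|$, by the chain rule, Gronwall's lemma and a change of variables. If in addition $\xi,V\in\V_{r'}$ and $\|V\|\le r'$, then $\xi\circ\Phi^V_t\in\V_{Cr'}$. To see this, approximate $\xi$ and $V$ from $\cN_{r'}$ and use Lemma~\ref{flow}(iii). The approximations are bounded in $\V$ and converge uniformly, hence weakly, and closed subspaces are weakly closed.

If $\|Z\|>r$, put $\Psi(Z):=\id$. Otherwise let $V_1:=Z$ and
\[
V_{j+1}:=\int_0^1\big(V_j\circ\Phi_{-1}^{V_j}-V_j\circ\Phi^{V_j}_{t-1}\big)\,dt,\quad\text{so that}\quad\id+V_j=(\id+V_{j+1})\circ\Phi_1^{V_j}.
\]
Let $k:=\lceil1/H\rceil$. For $j\le k$ we have $V_j\in\V_{Cr}$, $\|V_j\|\le C\|Z\|$ and $\|V_{j+1}\|_\infty\le C\|V_j\|\,\|V_j\|_\infty$. Hence $\Psi(Z):=\Phi_1^{V_k}\circ\dots\circ\Phi_1^{V_1}$ has the required properties.
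\end{proof}

\subsection{Creating and removing the noise}

\begin{Proposition}\label{P4}
For each drift $f$ and each $r>0$ there are $\cK_r$-valued drifts $g^\e$ such that $X[\kappa,f+g^\e]\to X[1-\kappa,f]$ uniformly in probability.
\end{Proposition}

\begin{proof}
Let $\varphi$ be a smooth probability density with compact support in $(0,1)$ and let $\varphi_\e:=\e^{-1}\varphi(\cdot/\e)$. Put $\kappa':=1-2\kappa$ and $k_\e:=(\kappa K+\kappa'K*\varphi_\e)\chi(\cdot/T)$. This kernel satisfies \eqref{ker} uniformly in $\e$. Consider any solution of
\begin{equation}\label{pert}
Y=x_0+K*(f(Y)+e)+I[k_\e]M,\qquad M:=\int_0^\cdot\sigma(Y_s)\,dW_s,
\end{equation}
where $e$ is progressive and $\int_0^T|e_s|^{2/H}ds\le1$. The term $K*(f(Y)+e)$ is uniformly H\"older with exponent $\theta_*:=(1+H)/2$. In this proof, orders are understood with $0$ in place of $\e$, and constants may depend on $r$.

We construct $\F_t$-measurable diffeomorphisms $\Psi_{s,t}$, $s\le t$, of the kind given by Lemma~\ref{psi}. They will not depend on $Y$ or $e$, and will satisfy
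\begin{equation}\label{exp2}
Y_t-\Psi_{s,t}(Y_s)=\cO((t-s)^\theta)
\end{equation}
for $\theta=\theta_*$. All integrals are taken in jointly measurable versions. For $\theta=0$ take the identity. Given $\Psi$ for some $\theta$, define $\V$-valued variables by
\[
\bM_s(t):=\sum_l\int_s^t\sigma_l\circ\Psi_{s,v}\,dW^l_v\ \text{ for }t\ge s,\qquad \bM_s(t):=-\bM_t(s)\circ\Psi_{t,s}^{-1}\ \text{ for }t<s.
\]
By the BDG inequality, $\bM_s$ has order $0$ at $s$. Let $D_s(t):=M_t-M_s-\bM_s(t)(Y_s)$. Then
\begin{align*}
D_s(t)&=\int_s^t\big(\sigma(Y_v)-\sigma(\Psi_{s,v}(Y_s))\big)\,dW_v&&\text{for }t\ge s,\\
|D_s(t)+D_t(s)|&\le C\|\bM_t(s)\|\,|Y_s-\Psi_{t,s}(Y_t)|&&\text{for }t<s.
\end{align*}
So $D_s$ has order $\theta$ at $s$. Put $Z_{s,t}:=I[k_\e]\bM_s(t)-I[k_\e]\bM_s(s)$. Lemma~\ref{schauder}, with the orders $0$ and $\theta\wedge(\theta_*-H)$, gives
\[
\|Z_{s,t}\|=\cO((t-s)^H),\qquad Y_{s,t}-Z_{s,t}(Y_s)=\cO((t-s)^{(\theta+H)\wedge\theta_*}).
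\]
By Lemma~\ref{psi}, the maps $\Psi(Z_{s,t})$ satisfy \eqref{exp2} with the exponent $(\theta+H)\wedge\theta_*$. Finitely many steps lead to $\theta_*$. By Lemmas~\ref{start} and~\ref{psi}, each step multiplies the index $r'$ of the space $\V_{r'}$ containing $\bM_s$ and $Z_{s,t}$ by at most $C_1^2$. Starting from a small enough index, we end with $\bM_s(t)\in\V_r$.

Let $g_s:=\int\varphi_\e'(s-t)\bM_s(t)\,dt\in\V_r$, in a progressive version, and let
\[
v_s:=\int_0^s\varphi_\e(s-t)\,dM_t=\int\varphi_\e'(s-t)(M_t-M_s)\,dt.
\]
Since $D_s$ has order $\theta_*$,
\begin{equation}\label{gv}
g_s(Y_s)-v_s=\cO(\e^{H/2}).
\end{equation}
As $\|g_s\|=\cO(\e^{-1/2})$, this remains true after setting $g_s:=0$ where $\|g_s\|>1/\e$. Then $g^\e:=\kappa'g$ is a $\cK_r$-valued drift.

By the stochastic Fubini theorem, $Y':=X[\kappa,f+g^\e]$ satisfies the equation in \eqref{pert} with $e':=\kappa'(g(Y')-v')$ in place of $e$, where $v'$ is formed from $Y'$. Let $\zeta$ be the first time at which $\int_0^t|e'_s|^{2/H}ds$ reaches $1$, or $T$ if there is none. Let $Y$ solve \eqref{pert} with $e:=e'\one_{[0,\zeta]}$. Then $Y=Y'$ up to $\zeta$, and \eqref{gv} gives $E\int_0^T|e_s|^{2/H}ds\le C\e$. So $Y=Y'$ with probability tending to one.

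Finally, $Y$ solves the equation for $X[1-\kappa,f]$ with the additional term
\[
K*e+\kappa'\int_0^\cdot(K*\varphi_\e-K)(\cdot-s)\,dM_s.
\]
The first summand is bounded and tends to zero uniformly in probability. The second is $\cO(\e^H)$ and has increments $\cO(|t-s|^H)$, so it tends to zero uniformly in every $L^q$. We conclude by \eqref{stab}.
\end{proof}

\section{Proofs of the support representations}\label{S6}

\begin{proof}[Proof of Lemma~\ref{wp}]
For globally Lipschitz coefficients, \eqref{b1} and \eqref{b2} show that Picard iteration converges, and Gronwall's lemma gives uniqueness. In general, replace $x$ by $\phi\circ x$ in the coefficients of \eqref{SVE} and \eqref{skel}, with $\phi$ as in Lemma~\ref{loc}. This gives unique solutions up to the exit times from balls. Under affine growth, the same estimates bound the H\"older norms of the stopped solutions, in $L^q$ for \eqref{SVE}, independently of the ball. The terms $\rho^H$ have affine growth under the additional condition in (ii). The H\"older continuity of any $x_{h,c}$ follows from \eqref{b2}.
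\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We assume the global bounds of Lemma~\ref{loc}. The paths $y_{v-\br_{1/2}/2}$ with $v\in\cU_0$ are the solutions $x_{h,c}$ with $\dot h$ bounded and $c\ge0$. By Propositions~\ref{P1} and~\ref{P3}, their closure contains $\supp X$.

Conversely, let $u\in\cU_-$ and $\kappa_0\in(0,1)$. For large $k$, apply Proposition~\ref{P2} $k$ times with $v=u/k$ and $\varsigma=(1-\kappa_0^2)/(2k)$, starting from $X=X^{1,0}$. This gives
\[
\supp X^{\kappa_0,\,u-(1-\kappa_0^2)\br_{1/2}/2}\subset\supp X.
\]
Let $\kappa_0\to0$. By \eqref{b1}, \eqref{b2} and Gronwall's lemma, these processes converge to $y_{u-\br_{1/2}/2}$ uniformly in probability. Their H\"older norms of any exponent below $H_0$ have bounded moments, so they also converge in $C^\alpha$. Hence $y_{u-\br_{1/2}/2}\in\supp X$. In particular, $x_{h,c}\in\supp X$ for bounded $\dot h$ and all $c\in\R^{\cH_-}$. By the same estimates, $\dot h\mapsto x_{h,c}$ is continuous from $L^2$ to $C^\alpha$. This covers all $h\in W^{1,p}([0,T],\R^d)$.
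\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
We use the notation and the localization of Section~\ref{S5}. Let $\mathcal S$ be the uniform closure of the solutions $x_{h,c}$ with $\dot h$ bounded and $c\ge0$, and let $r>0$.

First take $\kappa=0$ and $f=b$ in Proposition~\ref{P4}. For a basic drift $g'$, the paths of $X[0,b+g']$ lie in $\mathcal S$. By Lemma~\ref{cone}, $X[0,b+g^\e]$ is therefore a.s.\ within distance $r$ of $\mathcal S$, and so is its limit $X$. As $r$ is arbitrary, $\supp X\subset\mathcal S$.

Next take $\kappa=1$ and $f=b+\sigma\dot h-c\rho$, with $\dot h$ bounded and deterministic and $c\in\R$. For a basic drift $g'$, Girsanov's theorem shows that $X[1,b+g']$ lies a.s.\ in $\supp X$. By Lemma~\ref{start}, the drift $f-b+g^\e$ takes its values in $\cK_r$. So $X[1,f+g^\e]$ is a.s.\ within distance $r$ of $\supp X$, and so is its limit $X[0,f]=x_{h,c}$. Hence $x_{h,c}\in\supp X$. Continuity in $\dot h\in L^2$ completes the proof.
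\end{proof}

\end{document}
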